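# A product formula for the hit problem over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that when the base‑$q$ expansion of $d+n$ has a long gap, the degree‑$d$ indecomposables of $\mathbb F_q[x_1,\dots,x_n]$ over the Steenrod algebra form a direct sum of modules parabolically induced from smaller ranks. This extends the Steinberg theorems of Walker–Wood and Hai to all parabolic subgroups. We also identify Hai's module of cuspidal dimension with Lusztig's discrete series module. For $q=2$, these results determine the indecomposables as $GL_n$‑modules, in every rank, whenever the binary digits of $d+n$ are sufficiently spread out.

## 1. Introduction

Let $\mathbb F=\mathbb F_q$ have characteristic $p$. Let $E$ be an $n$‑dimensional $\mathbb F$‑vector space with symmetric algebra $S(E)$. The Steenrod operations are defined by requiring $\sum_i t^i\mathcal P^i$ to be the algebra map with $x\mapsto x+tx^q$ for $x\in E$. Elements of $\mathrm{Hit}(E)=\sum_{i>0}\mathcal P^iS(E)$ are called *hit*.

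The *weight* of a homogeneous $f\in S(E)$ is $\deg f+\dim E$. Put
$$Q_N(E)=\text{the part of }S(E)/\mathrm{Hit}(E)\text{ of weight }N\text{ (degree }N-n).$$
The hit problem asks for the $GL_n(\mathbb F)$‑modules $Q_N(n)=Q_N(\mathbb F^n)$. We write $\det=\Lambda^nE$, $\mathrm{St}_n$ for the Steinberg module, and
$$[n]=\frac{q^n-1}{q-1},\qquad c(n)=\frac{n(n+5)}2 .$$

### Previous results

Generalizing Walker and Wood [WW], Hai [H, Corollary 1.3 and Theorem 1.4] proved
$$Q_{k[n]}(n)\cong \mathrm{St}_n\otimes{\det}^{k-1}\qquad(k=q^er,\ 1\le r\le q-1),\tag{1}$$
$$\dim Q_{q^{n-1}}(n)=\prod_{i=1}^{n-1}(q^i-1).\tag{2}$$
He asked how the module in (2) is related to Lusztig's discrete series. For odd primes, rank two was solved by Crossley [C1].

For $q=2$, ranks up to four were solved by Peterson, Kameko [K] and Sum [S2]. Sum [S4] has recently announced the dimensions in rank five in sufficiently general degrees.

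In arbitrary rank, still with $q=2$, let $s$ be the number of ones in the binary expansion of $N$. Wood [W] proved that $Q_N(n)=0$ if $s>n$. When the ones are widely spaced, the dimension is known in three cases:

* For $s=n$ it is $\prod_{i=1}^n(2^i-1)$, by Crabb–Hubbuck [CH] and Nam [N], with improved ranges in [S2].
* The case $s=n-1$ is due to Sum [S1, S3]. It disproved Kameko's conjecture that $\prod_{i=1}^n(2^i-1)$ is an upper bound in all degrees.
* The case $s=1$ follows from (2) and Kameko's isomorphism.

I know of no earlier formula in arbitrary rank for $2\le s\le n-2$.

### New results

**Theorem A (product formula).** Let $n,A,B\ge1$. Suppose that $B$ is divisible by a power of $q$ which is at least $q^{c(n)}A$. Then there is an isomorphism of $GL(E)$‑modules
$$Q_{A+B}(E)\ \cong\ \bigoplus_{W\subseteq E}Q_A(W)\otimes Q_B(E/W),$$
where $W$ runs over all subspaces. Its $W$‑component is induced by $S(E)=S(W)\otimes S(U)$, for any complement $U\cong E/W$.

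For $GL_{n_j}$‑modules $M_j$, let $M_1\times\cdots\times M_s$ denote $M_1\otimes\cdots\otimes M_s$ inflated to the parabolic subgroup of type $(n_1,\dots,n_s)$ and induced to $GL_{n_1+\dots+n_s}$.

Call a sequence $N_1,\dots,N_s$ of positive integers *$n$‑separated* if each $N_{j+1}$ is divisible by a power of $q$ which is at least $q^{c(n)}N_j$. These powers increase with $j$, so Theorem A can be iterated. For such a sequence it gives
$$Q_{N_1+\dots+N_s}(n)\cong\bigoplus_{\substack{n_1+\dots+n_s=n\\ n_j\ge1}}Q_{N_1}(n_1)\times\cdots\times Q_{N_s}(n_s).\tag{3}$$

**Theorem B (Steinberg degrees).** Let $n=n_1+\dots+n_s$ with $n_j\ge 1$, and let $k_j=p^{e_j}r_j$ with $e_j\ge0$ and $1\le r_j\le q-1$. If the sequence $N_j=k_j[n_j]$ is $n$‑separated, then
$$Q_{N_1+\dots+N_s}(n)\cong(\mathrm{St}_{n_1}\otimes{\det}^{k_1-1})\times\cdots\times(\mathrm{St}_{n_s}\otimes{\det}^{k_s-1}).$$

Hai's theorem (1) is the case where $s=1$ and $p^{e_1}$ is a power of $q$.

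Let $\mathcal D_n$ be Lusztig's discrete series module over $\mathbb F$, recalled in §6.

**Theorem C (generic degrees).** Let $1\le s\le n$ and $N=q^{t_1}+\dots+q^{t_s}$, where $t_1\ge n-s$ and $t_{j+1}-t_j\ge c(n)$. Then
$$Q_N(n)\otimes\det\ \cong\bigoplus_{\substack{n_1+\dots+n_s=n\\ n_j\ge1}}\mathcal D_{n_1}\times\cdots\times\mathcal D_{n_s}.$$
In particular,
$$\dim Q_N(n)=\prod_{i=1}^n(q^i-1)\sum_{\substack{n_1+\dots+n_s=n\\ n_j\ge1}}\ \prod_{j=1}^s\frac1{q^{n_j}-1}.$$

The case $s=1$ answers Hai's question. For $q=2$, the theorem covers every $s$ allowed by Wood's theorem. For example, in rank six the dimensions for $s=2,3,4$ are $79587$, $321594$ and $761670$.

Section 7 gives three further consequences:

* The hit problem in each rank reduces to an explicit finite range of degrees.
* Kameko's bound fails by an exponential factor.
* A counterexample to Singer's conjecture in one rank yields counterexamples in all higher ranks.

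As a check, take $q=2$, $n=5$ and $B=2^t$ large. For $A=2,3,4$, Theorems A and C give dimensions $1116$, $1085$ and $1612$. Theorem C with $s=4$ gives $13020$. All four agree with the values listed in [S4].

We do not claim that $c(n)$ is optimal. In the cases they treat, [S2, S3] need smaller gaps. The proof of Theorem A does not use (1) or (2).

## 2. Kameko maps

This section adapts standard arguments of Wood [W] and Kameko [K] to $\mathbb F_q$.

Fix a basis $x_1,\dots,x_n$ of $E$ and a power $m$ of $p$. Let $\kappa_m:S(E)\to S(E)$ be the linear map that sends $\prod x_i^{mj_i+m-1}$ to $\prod x_i^{j_i}$ and all other monomials to zero. It is surjective, it divides weights by $m$, and $\kappa_{mm'}=\kappa_m\kappa_{m'}$.

**Lemma 1.**

(a) $\kappa_m\mathcal P^i=\mathcal P^{i/m}\kappa_m$, where the right side is zero if $m\nmid i$. Hence $\kappa_m$ induces a surjection $Q_{mN}(E)\to Q_N(E)$.

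(b) For $g\in GL_n$ we have $\kappa_m\circ g=\det(g)^{m-1}g^{(m)}\circ\kappa_m$, where $g^{(m)}$ is obtained by raising the entries of $g$ to the $m$th power.

In particular, if $m$ is a power of $q$, then $\kappa_m$ is independent of the basis. In that case also $\kappa_m(f_1^mf)=f_1\kappa_m(f)$.

*Proof.* (a) It suffices to treat $m=p$ and one variable. For $0\le j<p$, the total operation sends $x^{j+pl}$ to $(x+tx^q)^j(x^p+t^px^{pq})^l$. Applying $\kappa_p$ gives $(x+t^px^q)^l$ if $j=p-1$, and zero otherwise.

(b) By Lucas's theorem, $(\kappa_mf)(x_1^m,\dots,x_n^m)$ is the coefficient of $(z_1\cdots z_n)^{m-1}$ in $f(x+z)$. This monomial spans the top degree of $\mathbb F[z]/(z_1^m,\dots,z_n^m)$. The group $GL_n$ acts there by $\det^{m-1}$, as one sees on diagonal matrices and transvections. ∎

Let $\alpha$ denote the base‑$q$ digit sum. It is subadditive.

**Lemma 2.** Let $n,N\ge1$.

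(a) If $Q_N(n)\ne0$, then $\alpha((q-1)N)\le n(q-1)$.

(b) If $q^{n-1}\mid N$, then $\kappa_q:Q_{qN}(n)\to Q_N(n)$ is an isomorphism.

*Proof.* Write a monomial as $x^Ig^q$, with all $I_j<q$ and $\deg g=e$. Wood's $\chi$‑trick ([W]; [H, §4] over $\mathbb F_q$) gives
$$x^Ig^q=x^I\mathcal P^e(g)\equiv\chi(\mathcal P^e)(x^I)\,g\pmod{\mathrm{Hit}(E)}.$$
The total conjugate operation is multiplicative and sends $x$ to $x-x^q+x^{q^2}-\cdots$. So the monomial is hit unless
$$\alpha(|I|+(q-1)e)\le|I|.\tag{4}$$

(a) For a monomial of weight $N$,
$$(q-1)N=q\big(|I|+(q-1)e\big)+\big(n(q-1)-|I|\big).$$
Now apply (4) and subadditivity.

(b) By Lemma 1(a), $\kappa_q$ maps $\mathrm{Hit}(E)$ onto itself. It therefore suffices to show that each monomial of weight $qN$ killed by $\kappa_q$ is hit. Such a monomial has $|I|=n(q-1)-jq$ with $j\ge1$, and $|I|+(q-1)e=(q-1)N-j$. But
$$\alpha((q-1)N-j)\ge\alpha((q-1)N-1)-(j-1)\ge(n-1)(q-1)-(j-1)>|I|.$$
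So (4) fails. ∎

## 3. Truncated hit relations

In §§3–4 we fix $A\ge1$. The letters $m,m'$ denote powers of $q$ greater than $1$, and $S^{[m]}=\{g^m:g\in S(E)\}$.

The space $\mathrm{Hit}(E)$ is not an ideal. We approximate it by $S^{[m]}$‑modules, to which commutative algebra applies.

Fix $\nu\ge1$ at least as large as the dimension of every space considered. Put
$$\Lambda_m=\mathbb F[\xi_0,\dots,\xi_\nu]/(\xi_0^m,\dots,\xi_\nu^m),\qquad h(X)=\sum_{i=0}^\nu\xi_iX^{q^i},\qquad u=1+\xi_0.$$
Let $\gamma$ be the $\Lambda_m$‑algebra endomorphism of $\Lambda_m\otimes S(E)$ with $\gamma(x)=x+h(x)$ for $x\in E$. It is the identity modulo a nilpotent ideal, so it is invertible.

**Definition.** $H_m(E)\subseteq S(E)$ is the span of the coefficients of the monomials $\xi^R$ in the elements
$$\gamma(f)-u^{A-n}f,\qquad f\in S(E).$$

**Lemma 3.**

(a) $H_m(E)$ is a graded $S^{[m]}$‑module, and $H_m(E)\subseteq H_{m'}(E)$ for $m\le m'$.

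(b) It contains every homogeneous polynomial of weight $\not\equiv A\pmod m$.

(c) Its homogeneous elements of weight $\equiv A\pmod m$ are hit.

(d) If $m>A$, it contains every hit polynomial of weight $A$.

*Proof.* Part (a) follows from the definition and from $\gamma(g^m)=g^m$.

For $f$ of weight $w$, setting $\xi_1=\dots=\xi_\nu=0$ in the defining expression gives $(u^{w-n}-u^{A-n})f$. Since $u$ has order $m$, this proves (b).

For (d), note that $\mathcal P^if$ is the coefficient of $\xi_1^i$ when $0<i<m$.

For (c), the coefficients of pure powers of $\xi_0$ contribute nothing in weights $\equiv A$, by the computation for (b). The other coefficients are scalar multiples of the Milnor operations on $f$, that is, of the coefficients of nonconstant $\xi$‑monomials in $f(x+\sum_{i\ge1}\xi_ix^{q^i})$. It is standard that these are hit. Here is a proof for any $q$.

Let $\theta$ be a functional, supported in one degree, that kills $\mathrm{Hit}(E)$. The series $X+\sum_{i\ge1}a_iX^{q^i}$ over $\overline{\mathbb F}$ form a group, which acts on power series by substitution in each variable. The stabilizer of $\theta$ contains every $X+aX^q$, and every series that agrees with $X$ to sufficiently high order. The commutator of $X+X^q$ and $X+bX^{q^i}+\cdots$ is
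$$X\pm(b^q-b)X^{q^{i+1}}+\cdots,$$
and $b^q-b$ takes every value in $\overline{\mathbb F}$. By induction on $i$, the stabilizer is the whole group. So $\theta$ kills the coefficients in question. ∎

The next lemma is the key step. After multiplication by one explicit polynomial, the relations can be applied on a hyperplane independently of the remaining variable.

For a hyperplane $W\subset E$ and $y\in E\setminus W$, put $v_W=\prod_{w\in W}(y+w)$. Up to a nonzero scalar, this is independent of $y$.

**Lemma 4.** Let $f\in S(W)$ and $l\ge0$. If $f\in H_m(W)$, or if $l\not\equiv-1\pmod m$, then $v_W^{qm}fy^l\in H_m(E)$.

*Proof.* **Step 1: a second description of $H_m$.** Put $\tau_E=u^{-n}\gamma^{-1}$. Then
$$(\tau_E-u^{-A})\gamma=-u^{-A}(\gamma-u^{A-n}),$$
so $\tau_E-u^{-A}$ and $\gamma-u^{A-n}$ have the same image in $\Lambda_m\otimes S(E)$. Write $\tau_E-u^{-A}=\sum_R\xi^RT_R$, with linear operators $T_R$ on $S(E)$. It follows that
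$$H_m(E)=\sum_RT_R(S(E)).\tag{5}$$

**Step 2: Lagrange inversion.** Choose a basis $x_1,\dots,x_{n-1}$ of $W$ and put $x_n=y$. Let $\partial^{(I)}$ denote the divided partial derivatives. They are $S^{[m]}$‑linear when all $I_j<m$. Write $h(x)^I=\prod_jh(x_j)^{I_j}$. We claim that
$$\tau_E(\Phi)=\sum_{0\le I_j<m}(-1)^{|I|}\partial^{(I)}\big(h(x)^I\Phi\big).\tag{6}$$

Both sides are tensor products of one‑variable operators, so take $n=1$. Put $L(\Phi)=\sum_{i\ge0}(-1)^i\partial^{(i)}(h^i\Phi)$. The terms with $i\ge m$ vanish because $h^m=0$. The Leibniz rule gives $L((x+h)\Phi)=xL(\Phi)$.

The identity $\partial^{(i)}(h^ih')=\partial^{(i+1)}(h^{i+1})$ holds for a generic polynomial over $\mathbb Z$, hence over every ring. It gives $L(1+h')=1$. Since $h'=\xi_0$, we obtain $L(1)=u^{-1}$. Therefore $L(\gamma \Phi)=u^{-1}\Phi$, which proves (6).

**Step 3: variable coefficients.** Write $v=v_W$ and $\Lambda'=\Lambda_m[\eta]/(\eta^m)$. The polynomial $V(X)=\prod_{w\in W}(X+w)$ is an $S(W)$‑linear combination of $X,X^q,\dots,X^{q^{n-1}}$. Over $\Lambda'\otimes S(E)[v^{-1}]$, define
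$$z=\frac{\eta-h(y)}{v^q},\qquad \tilde h(X)=h(X)+zV(X)^q=\sum_{i=0}^\nu a_iX^{q^i}.$$
Then $a_0=\xi_0$, $\tilde h(x_j)=h(x_j)$ for $j<n$, and $\tilde h(y)=\eta$. Since $z^m=0$, we have $a_i^m=0$ for all $i$, and $v^{qm}a^R\in\Lambda'\otimes S(E)$ for all $R$.

Expand $h(x)^I=\sum_R\xi^Rc_{I,R}$ and $u^{-A}=\sum_R\xi^R\epsilon_R$, with $c_{I,R}\in S(E)$ and $\epsilon_R\in\mathbb F$. By (6),
$$T_R(\Phi)=\sum_I(-1)^{|I|}\partial^{(I)}(c_{I,R}\Phi)-\epsilon_R\Phi.$$
Because $a_i^m=0$, we may substitute $\xi_i\mapsto a_i$ in the two expansions. This gives $\tilde h(x)^I=\sum_Ra^Rc_{I,R}$ and $u^{-A}=\sum_Ra^R\epsilon_R$. Hence, for $\Phi=v^{qm}fy^l$,
$$\begin{aligned}\sum_RT_R(a^R\Phi)&=\sum_I(-1)^{|I|}\partial^{(I)}\big(\tilde h(x)^I\Phi\big)-u^{-A}\Phi\\&=v^{qm}\Big(\tau_W(f)\sum_{i<m}(-\eta)^i\binom liy^{l-i}-u^{-A}fy^l\Big).\end{aligned}$$
By (5), this lies in $\Lambda'\otimes H_m(E)$, for every $f\in S(W)$ and $l\ge0$.

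Setting $\eta=0$ and using (5) for $W$ proves the first case of the lemma.

The coefficient of $\xi^0\eta^i$ shows that $\binom li v^{qm}fy^{l-i}\in H_m(E)$ for $0<i<m$. Given $l_0\not\equiv-1\pmod m$, choose $0<i<m$ with $l=l_0+i\equiv-1\pmod m$. Then $\binom li=(-1)^i$ in $\mathbb F$, which proves the second case. ∎

The next lemma removes the factors $v_W^{qm'}$ in large weights.

**Lemma 5.** Let $n\ge1$ and $m\le m'$. Let $M\subseteq S(E)$ be a graded $S^{[m]}$‑submodule generated in weights at most $w+mn$. Suppose that $v_W^{qm'}M\subseteq H_{m'}(E)$ for all hyperplanes $W$. Then $M\subseteq H_{m'}(E)$ in weights greater than $w+qm'[n]$.

*Proof.* The ideal $\mathfrak a_k$ generated by the $v_W^k$ contains all forms of degree greater than $k[n]-n$. This is the vanishing statement in [H, Theorem 1.2(1)]. We include the short argument familiar from the theory of box splines.

Let $X$ be a multiset consisting of $k$ copies of a generator of each line of $E$. We show, by downward induction on $|Y|$ for $Y\subseteq X$, that every form $g\prod_{x\in Y}x$ of degree greater than $|X|-n$ lies in $\mathfrak a_k$. If $X\setminus Y$ lies in a hyperplane $W$, the product is divisible by $v_W^k$. Otherwise $X\setminus Y$ spans $E$, so $|Y|\le|X|-n$ and $\deg g>0$. Then $g$ lies in the ideal generated by $X\setminus Y$, and induction applies. The case $Y=\emptyset$ is the assertion.

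Now take $k=qm'/m$. An element of $M$ of weight greater than $w+qm'[n]$ is a sum of terms $g^mf$ with $f\in M$ and $\deg g>k[n]-n$. Each such term lies in $\sum_Wv_W^{qm'}M$. ∎

## 4. Proof of Theorem A

Assume $m>A$ and $m\ge q^nA$. For a subspace $W\subseteq E$ with complement $U$, define
$$\Psi_W=\pi_A\otimes\kappa_m:\ S(E)=S(W)\otimes S(U)\longrightarrow Q_A(W)\otimes S(E/W).$$
Here $\pi_A$ projects to weight $A$ and then to $Q_A(W)$.

This map is independent of $U$. To see this, let $w_1,\dots,w_a$ be a basis of $W$ and $\phi$ a functional on $Q_A(W)$. Put
$$\tilde\phi=\sum_{|I|=A-a}\phi(w^I)\prod_jw_j^{m-1-I_j}.$$
Checking on monomials shows that $(\phi\otimes1)\Psi_W(f)$ is the image of $\kappa_m(\tilde\phi f)$ in $S(E/W)$. By Lemma 1(b), this expression does not depend on $U$.

We thus have a $GL(E)$‑equivariant map
$$\Psi=(\Psi_W)_W:S(E)\longrightarrow Z:=\bigoplus_{W}Q_A(W)\otimes S(E/W).$$
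The summand $W=0$ vanishes because $A\ge1$. Let $S(E)$ and the Steenrod operations act on $Z$ through the second factors. Lemma 1 and the Cartan formula give
$$\Psi(g^mf)=g\Psi(f),\qquad \Psi\mathcal P^i=\mathcal P^{i/m}\Psi.\tag{7}$$

Assign weight $A+mb$ to the tensor product of $Q_A(W)$ with the weight‑$b$ part of $S(E/W)$, and let $g^m\in S^{[m]}$ act on $Z$ as multiplication by $g$. Then $\Psi$ is a map of graded $S^{[m]}$‑modules. Write $K_m(E)=\ker\Psi$.

**Lemma 6.** The map $\Psi$ is surjective, and $K_m(E)$ is generated over $S^{[m]}$ in weights at most $A+mn$.

*Proof.* By (7), for surjectivity it suffices to lift $[f]\otimes1$ in the summand $W$, where $f\in S(W)$ has weight $A$. Let $y_1,\dots,y_b$ be a basis of a complement $U$.

Let $g$ be the product of the $A$th powers of generators of the lines not contained in $W$. Its image $\bar g\in S(U)$ modulo $W$ is nonzero, of degree at most $A[n]<m$. So there is a scalar multiple $g'$ of a monomial in $S(U)$ such that $(y_1\cdots y_b)^{m-1}$ has coefficient $1$ in $\bar gg'$.

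The polynomial $fgg'$ has weight $A+mb$, and $\Psi_W(fgg')=[f]\otimes1$. Its other components vanish:

* If $W'\not\subseteq W$, then $g$ is divisible by $x^A$ for some nonzero $x\in W'$. But $\pi_A$ on $S(W')$ is supported in degree $A-\dim W'<A$.
* If $W'\subsetneq W$, then the summand $W'$ begins in weight at least $A+m(b+1)$.

This proves surjectivity.

The $S^{[m]}$‑module $S(E)$ is generated in weights at most $mn$. The summand $W\neq0$ of $Z$ has a presentation with generators in weight $A+mb$ and relations in weight $A+m(b+1)\le A+mn$. The bound now follows from graded Nakayama and the exact sequence
$$\operatorname{Tor}_1^{S^{[m]}}(Z,\mathbb F)\to K_m(E)\otimes_{S^{[m]}}\mathbb F\to S(E)\otimes_{S^{[m]}}\mathbb F.\qquad∎$$

**Proposition 7.** Put $m_n=q^{n(n+3)/2}m$. Then $K_m(E)\subseteq H_{m_n}(E)$.

*Proof.* We use induction on $n$, with $A$ and $m$ fixed. For $n=0$, Lemma 3(b) gives $H_m(0)=\mathbb F$.

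Let $n\ge1$, and write $E=W\oplus\mathbb Fy$. Let $f=\sum_lf_ly^l\in K_m(E)$, with $f_l\in S(W)$. For $W'\subseteq W$, the maps $\Psi_{W'}$ for $E$ and for $W$ are related by
$$\Psi^E_{W'}(f)=\sum_{j\ge0}\Psi^W_{W'}(f_{mj+m-1})\,y^j.$$
Thus $f_l\in K_m(W)\subseteq H_{m_{n-1}}(W)$ whenever $l\equiv-1\pmod m$. All other $l$ satisfy $l\not\equiv-1\pmod{m_{n-1}}$. Lemma 4 therefore gives
$$v_W^{qm_{n-1}}K_m(E)\subseteq H_{m_{n-1}}(E)$$
for every hyperplane $W$.

By Lemmas 5 and 6, $K_m(E)\subseteq H_{m_{n-1}}(E)$ in weights greater than $A+qm_{n-1}[n]$. Since $qm_{n-1}[n]<q^{n+1}m_{n-1}=m_n$, this covers all weights at least $A+m_n$.

Each smaller weight other than $A$ is incongruent to $A$ modulo $m_n$, so Lemma 3(b) covers it. In weight $A$, the vanishing of the component $\Psi_E(f)$ says that $f$ is hit, so Lemma 3(d) applies. ∎

*Proof of Theorem A.* Choose $m$ so that $m_n$ is the power of $q$ in the hypothesis. Then $m\ge q^nA$ and $m_n\mid B$.

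By Proposition 7 and Lemma 3(c), the kernel of $\Psi$ in weight $A+B$ consists of hit polynomials. By (7) and surjectivity, $\Psi$ maps $\mathrm{Hit}(E)$ onto $\bigoplus_WQ_A(W)\otimes\mathrm{Hit}(E/W)$. Hence $\Psi$ induces an isomorphism
$$Q_{A+B}(E)\cong\bigoplus_WQ_A(W)\otimes Q_{B/m}(E/W).$$
Since $q^{n-1}\mid B/m$, Lemma 2(b) shows that $\kappa_m:Q_B(E/W)\to Q_{B/m}(E/W)$ is a natural isomorphism. Composing with its inverse gives the map stated in the theorem. ∎

## 5. Proof of Theorem B

Let $k=p^er$ with $1\le r\le q-1$. In every rank $a$, Lemma 1 gives surjections
$$Q_{q^er[n]}(a)\twoheadrightarrow Q_{k[n]}(a)\twoheadrightarrow Q_{r[n]}(a).$$
Since $\alpha(q^er(q^n-1))=n(q-1)$, Lemma 2(a) shows that all three spaces vanish when $a<n$.

When $a=n$, the outer spaces have equal dimension by (1), so both maps are bijective. The Steinberg module is invariant under field automorphisms. So (1) and Lemma 1(b) give
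$$Q_{k[n]}(n)\cong\mathrm{St}_n\otimes{\det}^{p^e(r-1)+p^e-1}=\mathrm{St}_n\otimes{\det}^{k-1}.$$

Now apply (3) to $N_j=k_j[n_j]$. A summand indexed by $(a_1,\dots,a_s)$ vanishes unless $a_j\ge n_j$ for every $j$. Since $\sum a_j=\sum n_j$, only the stated summand remains. ∎

## 6. Lusztig's module and Theorem C

Lusztig's module $\mathcal D(E)$ consists of the functions $\sigma$ on complete flags $F=(F_1\subset\dots\subset F_n=E)$ such that:

* $\sigma(F)\in F_1$ for every $F$;
* for every $F$ and $1\le i<n$, the sum of $\sigma$ over the $q+1$ flags obtained by varying $F_i$ is zero.

Put $\mathcal D_n=\mathcal D(\mathbb F^n)$. Lusztig [L] (see also [MZ]) proved that
$$\dim\mathcal D_n=\prod_{i=1}^{n-1}(q^i-1).\tag{8}$$

**Proposition 8.** For $t\ge n-1$, we have $Q_{q^t}(E)\otimes\det\cong\mathcal D(E)$.

*Proof.* By Lemma 2(b), we may take $t=n-1$. The case $n=1$ is clear, so let $n\ge2$. We attach functionals to flags, in the manner of [CH].

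**Step 1: the map.** Put $k_1=1$ and $k_i=(q-1)q^{i-2}$ for $i\ge2$, so that $\sum k_i=q^{n-1}$. For a basis $x=(x_1,\dots,x_n)$ adapted to $F$ and a polynomial $f$ of weight $q^{n-1}$, define
$$\rho_x(f\otimes x_1\wedge\dots\wedge x_n)=\text{the coefficient of }\textstyle\prod_ix_i^{k_i-1}\text{ in }f.$$
No $x_i^{k_i-1}$ is hit in one variable, because a Kameko map sends it to a monomial of degree less than $q$. By the Cartan formula, $\rho_x$ therefore kills hit polynomials.

The ideal $J_F=(x_1^{k_1},\dots,x_n^{k_n})$ depends only on $F$, because $k_j\le q^{i-2}$ for $j<i$. The quotient $S(E)/J_F$ is one‑dimensional in weight $q^{n-1}$, and the coefficient above vanishes exactly when $f\in J_F$. So unipotent changes of adapted basis preserve $\rho_x$.

Rescaling $x_i$ by $a\in\mathbb F^\times$ multiplies $\rho_x$ by $a^{-k_i}$, which is $1$ for $i\ge2$. Consequently
$$\rho(\omega)(F)=\rho_x(\omega)\,x_1\in F_1$$
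is well defined for $\omega\in Q_{q^{n-1}}(E)\otimes\det$, and $\rho$ is equivariant.

**Step 2: the image lies in $\mathcal D(E)$.** Write $(x,y)=(x_i,x_{i+1})$. Varying $F_i$ amounts to replacing this pair by $(x-ay,y)$ with $a\in\mathbb F$, or by $(y,-x)$. These changes have determinant one. Extracting the required coefficient in the other variables leaves a binary form $g(x,y)$.

Recall that $\sum_{a\in\mathbb F}a^j$ equals $-1$ if $j$ is a positive multiple of $q-1$, and equals $0$ for all other $j\ge0$.

If $i=1$, then $\deg g=q-2$, and the required sum is
$$\sum_ag(a,1)(x-ay)-g(1,0)y=0.$$

If $i\ge2$, apply the basis‑independent map $\kappa_{q^{i-2}}$ to $g$. This reduces us to the coefficient of $x^{q-2}y^{q^2-q-1}$ in a form of degree $q^2-3$. For the monomial $x^jy^{q^2-3-j}$, the sum of the $q+1$ coefficients is
$$\binom j{q-2}\sum_aa^{j-q+2}-\delta_{j,\,q^2-q-1},$$
where the first term is zero if $j<q-2$. That term can be nonzero only if $j=q-2+e(q-1)$ with $1\le e\le q-1$. By Lucas's theorem, the binomial coefficient is then $0$ for $e\le q-2$. It is $-1$ for $e=q-1$, that is, for $j=q^2-q-1$. So the sum always vanishes.

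**Step 3: the rank.** By (2) and (8), it remains to show that $\rho$ has rank at least $\prod_{i<n}(q^i-1)$. We use the decreasing chains familiar from Björner's work on geometric lattices.

Fix an affine hyperplane $Y\subset E$ not containing $0$, and number its points. Call a flag $F$ *good* if $F_1$ meets $Y$ and the points $b_i(F)=\min(F_i\cap Y)$ satisfy $b_i(F)\notin F_{i-1}$ for $i\ge2$. Given $F_i$, there are $q^{i-1}-1$ hyperplanes of $F_i$ that meet $Y$ and avoid $b_i(F)$. So there are $\prod_{i<n}(q^i-1)$ good flags.

For a good flag $F$, put
$$Y_i(F)=Y\cap(F_i\setminus F_{i-1}),\qquad p_i=\prod_{y\in Y_i(F)}y,\qquad f_F=\prod_{i=1}^n\frac{p_i}{b_i(F)}.$$
The polynomial $f_F$ has weight $q^{n-1}$.

We claim that $J_F=(p_1,\dots,p_n)$. Choose an adapted basis with $x_1\in Y$ and with $x_2,\dots,x_n$ parallel to $Y$. Then $p_1=x_1$. For $i\ge2$, let $V_i(X)=\prod_{w\in\langle x_2,\dots,x_{i-1}\rangle}(X+w)$. We have
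$$p_i\equiv-V_i(x_i)^{q-1}\pmod{x_1},\qquad V_{i+1}(X)=V_i(X)^q-V_i(x_i)^{q-1}V_i(X).$$
By induction on $i$, $V_i(X)\equiv X^{q^{i-2}}$ and $p_i\equiv-x_i^{k_i}$ modulo $(x_1^{k_1},\dots,x_{i-1}^{k_{i-1}})$. This proves the claim.

Thus the $p_i$ form a system of parameters, and hence a regular sequence. The same holds after any of them are replaced by their factors $b_i(F)$. Multiplying successively by the $p_i/b_i(F)$ therefore gives an injection
$$\mathbb F=S(E)/(b_1(F),\dots,b_n(F))\hookrightarrow S(E)/J_F,\qquad 1\mapsto f_F.$$
Fixing a generator of $\det$, we conclude that $\rho(f_F)(F)\ne0$.

Suppose now that $F$ and $G$ are good and $\rho(f_F)(G)\ne0$. The set $\{b_j(F)\}$ must meet every $Y_i(G)$, since otherwise $f_F\in J_G$. So it meets each of them exactly once. Since $b_i(G)=\min Y_i(G)$, the sum of the labels of the $b_i(G)$ is at most that of the $b_i(F)$. Equality forces the two sets to coincide. It then forces $F=G$, because $b_1>\dots>b_n$ and $F_i=\langle b_1,\dots,b_i\rangle$.

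The matrix $(\rho(f_F)(G))$, indexed by good flags, is therefore triangular with nonzero diagonal. ∎

*Proof of Theorem C.* Apply (3) with $N_j=q^{t_j}$. In each summand, $n_j-1\le n-s\le t_j$, so Proposition 8 applies to every factor. Twisting by $\det$ commutes with parabolic induction, which gives the isomorphism. The parabolic subgroup of type $(n_1,\dots,n_s)$ has index
$$\prod_{i\le n}(q^i-1)\Big/\prod_j\prod_{i\le n_j}(q^i-1).$$
Together with (8), this gives the dimension. ∎

## 7. Further consequences

Carlisle–Wood [CW], and Crossley [C2] for odd primes, proved that $\dim Q_N(n)$ is bounded in $N$. The following corollary determines the modules themselves from a finite range.

**Corollary 9.** If $N\ge q^{c(n)^2}$, then at least one of the following holds:

1. $N$ has more than $c(n)$ nonzero base‑$q$ digits, and $Q_N(n)=0$.
2. $q^n\mid N$, and $Q_N(n)\cong Q_{N/q}(n)$.
3. $N=A+B$ with $A,B$ as in Theorem A.

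Hence every $Q_N(n)$ is explicitly determined by the modules $Q_{N'}(a)$ with $a\le n$ and $N'<q^{c(n)^2}$.

*Proof.* Suppose $N$ has more than $c(n)=\sum_{j=1}^n(j+2)$ nonzero digits. Choose positions $e_0<\dots<e_n$ of nonzero digits with $e_j-e_{j-1}\ge j+2$, and put $\mu_j=q^{e_j+1}$. Apply §3 with $A=N$. We claim that $H_{\mu_j}(E)=S(E)$ whenever $\dim E=j\le n$.

For $j=0$ this is Lemma 3(b). For the inductive step, apply Lemma 4 and then Lemma 5, with $M=S(E)$, $w=0$ and $m=m'=\mu_{j-1}$. This covers all weights greater than $q\mu_{j-1}[j]$. The remaining weights are less than $q^{e_j}$, while the least nonnegative residue of $N$ modulo $\mu_j$ is at least $q^{e_j}$. So Lemma 3(b) covers them. The claim and Lemma 3(c) give $Q_N(n)=0$.

The isomorphism in case 2 is Lemma 2(b). Case 3 holds if two consecutive nonzero digits are more than $c(n)$ places apart. If none of these situations occurs, the highest digit has position at most $n-1+(c(n)-1)c(n)<c(n)^2$. ∎

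**Corollary 10.** For $q=2$ and all sufficiently large $n$,
$$\max_N\dim Q_N(n)\ge(4/3)^n\prod_{i=1}^n(2^i-1).$$

In the degrees with $s=n-1$ studied by Sum, the corresponding factor is $(n-1)/3$.

*Proof.* Let $a_n$ be the sum of $\prod_j(2^{n_j}-1)^{-1}$ over all compositions of $n$. By Theorem C, some $s$ gives a factor of at least $a_n/n$. For $n\ge5$,
$$a_n\ge a_{n-1}+a_{n-2}/3+a_{n-3}/7+a_{n-4}/15.$$
Since $z+z^2/3+z^3/7+z^4/15>1$ at $z=3/4$, induction gives $a_n\ge C\lambda^n$ for some $C>0$ and $\lambda>4/3$. ∎

Finally, let $q=2$ and $\mathcal T_{n,N}=(Q_N(n)^{GL_n})^*$. Singer [Si] constructed the algebraic transfer
$$\mathrm{Tr}_n:\mathcal T_{n,N}\to\operatorname{Ext}^{n,N}_{\mathcal A}(\mathbb F_2,\mathbb F_2),$$
where $\mathcal A$ is the mod 2 Steenrod algebra. He proved that the total transfer is multiplicative, for the product on the source induced by the tensor product of functionals. He conjectured that it is injective.

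**Corollary 11.** Under the hypothesis of Theorem A, multiplication is an isomorphism
$$\bigoplus_a\mathcal T_{a,A}\otimes\mathcal T_{n-a,B}\xrightarrow{\ \cong\ }\mathcal T_{n,A+B}.$$
If $\mathrm{Tr}_{n_0}$ is not injective, then for every $n>n_0$ the map $\mathrm{Tr}_n$ fails to be injective in infinitely many degrees.

*Proof.* Take invariants in Theorem A. By Frobenius reciprocity, projection to the subspaces $W=\langle x_1,\dots,x_a\rangle$ gives
$$Q_{A+B}(n)^{GL_n}\cong\bigoplus_aQ_A(a)^{GL_a}\otimes Q_B(n-a)^{GL_{n-a}}.$$
By the description of the map in Theorem A, the dual of this isomorphism is multiplication.

In particular, multiplication by the generator of $\mathcal T_{1,2^t}\cong\mathbb F_2$ is injective on $\mathcal T_{n_0,A}$ for all large $t$. The kernel of the transfer is an ideal, so the second assertion follows by induction on the rank. ∎

Phúc [P1, P2] reports computer‑assisted counterexamples in rank six, which I have not verified. Granting either one, Singer's conjecture fails in every rank $n\ge6$.
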